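# Three Generation Free Fermionic Models Without Massless Fractional Charges

Claude

*Autonomous unpublished manuscript*

## Abstract

Breaking $SO(10)$ at the string level produces fractionally charged states, and in the realistic free fermionic models some of them are usually massless. Three generation free fermionic models in which all of them are massive have so far been found only with Pati–Salam symmetry. We derive a boundary condition rule that makes these states massive, and determine the pairing of the real world-sheet fermions that it requires. We then construct two models. The first is a standard-like model whose massless matter with Standard Model charges is exactly that of the MSSM, at the free fermionic point and without any vacuum expectation values. The second is a flipped $SU(5)$ model with three generations, heavy and light Higgs multiplets, and no massless fractional charges. We also prove that in the two symmetric flipped $SU(5)$ bases previously explored by random sampling, an odd number of generations forces massless fractional charges for every supersymmetric choice of GSO phases.

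## 1 Introduction

The free fermionic formulation of the heterotic string [1] yields many three generation models with the $SO(10)$ embedding of the weak hypercharge. Faraggi [2] proposed to classify them by boundary condition rules, free phases, real fermion pairings and exotic states. He listed the possible exotics and asked which basis vectors and phases produce each type. He also suggested that in some models the fractionally charged states occur only at massive levels. This is the best one can expect, since they cannot be removed from the full spectrum [3]. Such models are now called exophobic.

In standard-like models the unwanted states can be given masses by vacuum expectation values along flat directions [4], and the extra untwisted Higgs doublets can be removed by boundary conditions [5]. The computerized classification [6] found three generation exophobic Pati–Salam models [7]. Samples of $10^{12}$ and $10^{11}$ flipped $SU(5)$ models contained no exophobic model with an odd number of generations [8, 9]. The classification was extended to standard-like, left-right symmetric and asymmetric models [10]. As summarized in 2026 in ref. [11], it has produced three generation exophobic vacua only in the Pati–Salam case.

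This paper establishes the following results.

- There is a three generation exophobic standard-like model. Its only massless matter with Standard Model charges is three generations and one pair of Higgs doublets. It has no vector-like color triplets either.
- There is a three generation exophobic flipped $SU(5)$ model with both heavy and light Higgs multiplets.
- The absence of odd generation exophobic models in the samples of refs. [8, 9] holds throughout the two spaces that were sampled.

The mechanism behind our rule is a fermionic version of gauge symmetry breaking by a freely acting Wilson line, which is a known idea [12]. It was applied to a $Z_2\times Z_2$ orbifold in ref. [13], where additional vector-like matter has to be decoupled by vacuum expectation values. The exact MSSM spectrum is also known on smooth Calabi–Yau manifolds [14]. Here it is obtained directly in a free world-sheet theory. Our results concern massless spectra, and we do not claim realistic fermion masses.

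Section 2 fixes the notation. Section 3 gives the boundary condition rule and section 4 its consequence for the pairings. The two models are constructed in section 5. Section 6 proves the statement about the earlier scans, and section 7 concludes.

## 2 Realistic free fermionic models

### 2.1 The GSO projections

The left-moving fermions are $\psi^\mu$ and $\chi^i,y^i,\omega^i$, with $i=1,\dots,6$. The right-moving fermions are the real $\bar y^i,\bar\omega^i$ and the complex $\bar\psi^{1,\dots,5},\bar\eta^{1,2,3},\bar\phi^{1,\dots,8}$. Boundary condition vectors have entries in $(-1,1]$ and are added mod 2. A set of fermions denotes the vector in which just those fermions are periodic.

The product $\xi\cdot v$ is the left-moving sum minus the right-moving sum, with weight $1$ for a complex fermion and $1/2$ for a real one. Throughout, every real fermion is paired with another of identical boundary conditions, into a complex fermion or an Ising operator.

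We use the rules of ref. [1]. Independent basis vectors $v_i$ of even orders $N_i$ generate a group $\Xi$ containing $\mathbf 1$. They must preserve the supercurrent $\psi^\mu\partial X_\mu+\sum_i\chi^iy^i\omega^i$ up to a sign and satisfy
$$
{\rm lcm}(N_i,N_j)\,v_i\cdot v_j=0 \bmod 4,\qquad N_i\,v_i\cdot v_i=0\bmod 8 .\tag{2.1}
$$

Let $\delta_\xi=-1$ if $\psi^\mu$ is periodic in $\xi$, and $\delta_\xi=1$ otherwise. The physical states of the sector $\xi$ obey
$$
e^{i\pi v\cdot F}=\pi_\xi(v)\equiv\delta_\xi\,c\binom{\xi}{v}^{*}\qquad (v\in\Xi).\tag{2.2}
$$
Modular invariance makes $\pi_\xi$ a character of $\Xi$, with
$$
\pi_\xi(v)=\delta_\xi\delta_v\,e^{-i\pi\xi\cdot v/2}\,\pi_v(\xi)^*,\qquad
\pi_\xi(\xi)=-e^{-i\pi\xi\cdot\xi/4}\,\pi_\xi(\mathbf 1).\tag{2.3}
$$
In the bases of section 5 this leaves one free sign for each pair of distinct basis vectors, together with $c\binom{\mathbf 1}{\mathbf 1}$. The masses are
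$$
M_L^2=-\tfrac12+\tfrac18\xi_L^2+N_L,\qquad M_R^2=-1+\tfrac18\xi_R^2+N_R ,\tag{2.4}
$$
where the oscillators of $f$ and $f^*$ have frequencies $(1\pm\xi(f))/2$ mod 1.

Two consequences will be used repeatedly. First, if $\gamma$ has order four and $v$ has order two, then $\pi_\gamma(v)=\pm1$, and (2.3) gives
$$
\pi_v(2\gamma)=(-1)^{v\cdot\gamma}.\tag{2.5}
$$
Second, (2.4) gives
$$
e^{2\pi i(M_L^2-M_R^2)}=-e^{i\pi\xi\cdot\xi/4}\,e^{i\pi(\mathbf 1+\xi)\cdot F}.\tag{2.6}
$$
By (2.3), every level-matched state of the sector $\xi$ therefore satisfies the projection by $\mathbf 1+\xi$.

### 2.2 The NAHE set and beyond

The NAHE set consists of $\mathbf 1$, $S=\{\psi^\mu,\chi^{1,\dots,6}\}$ and
$$
\begin{aligned}
b_1&=\{\psi^\mu,\chi^{12},y^{3,\dots,6}\,|\,\bar y^{3,\dots,6},\bar\psi^{1,\dots,5},\bar\eta^1\},\\
b_2&=\{\psi^\mu,\chi^{34},y^{1,2},\omega^{5,6}\,|\,\bar y^{1,2},\bar\omega^{5,6},\bar\psi^{1,\dots,5},\bar\eta^2\},\\
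b_3&=\{\psi^\mu,\chi^{56},\omega^{1,\dots,4}\,|\,\bar\omega^{1,\dots,4},\bar\psi^{1,\dots,5},\bar\eta^3\}.
\end{aligned}\tag{2.7}
$$
It generates $\zeta=\mathbf 1+b_1+b_2+b_3=\{\bar\phi^{1,\dots,8}\}$. In sections 5.2 and 6 we use the variant of ref. [6], in which $\omega,\bar\omega$ are replaced by $y,\bar y$ in (2.7).

We write $\pi_j$ for $\pi_{b_j}$. We always take $c\binom Sv=-1$, that is $\pi_S=1$, which gives $N=1$ supersymmetry.

The additional vectors are taken in the subgroup $\Xi_0\subset\Xi$ in which $\psi^\mu$ and all $\chi^i$ are antiperiodic. Their left-moving entries are $0$ or $1$, and the supercurrent requires
$$
\xi(y^i)=\xi(\omega^i)\equiv t_i(\xi).
$$
The space-time fermions lie in $S+\Xi_0$ and in the three twisted planes $b_j+\Xi_0$. By supersymmetry it suffices to examine these sectors.

## 3 Classification by boundary condition rules

Let $Q_a$ be the charge of $\bar\psi^a$. The weak hypercharge has two possible embeddings [2],
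$$
Y=\tfrac13(Q_1+Q_2+Q_3)\pm\tfrac12(Q_4+Q_5),\qquad Q_{\rm em}=Y+\tfrac12(Q_4-Q_5).\tag{3.1}
$$
Flipped $SU(5)$ uses the upper sign, while standard-like models may use either. With the same sign, define
$$
q(\xi)=\xi(\bar\psi^1)\pm\xi(\bar\psi^5)\bmod 2 .
$$
For the Pati–Salam, flipped $SU(5)$ and standard-like breaking patterns, $q$ is a homomorphism $\Xi\to Z_2$. Since $Q_a=\xi(\bar\psi^a)/2+F_a$,
$$
Q_{\rm em}=\tfrac12q(\xi)+\tfrac13(F_1+F_2+F_3)\bmod 1 .
$$
The last term is the usual contribution of color triality. The fractionally charged states are thus exactly those in sectors with $q=1$. We assume that such sectors exist.

**Rule.** *All sectors with $q=1$ in the plane $b_j+\Xi_0$ have a massive left-moving vacuum if and only if*
$$
q=t_{2j-1}+t_{2j}\bmod 2\quad\text{on }\Xi_0 .\tag{3.2}
$$
*In that case the sectors with $q=1$ in $S+\Xi_0$ are massive too.*

*Proof.* For $\xi\in\Xi_0$,
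$$
(b_j+\xi)_L^2=4+t_{2j-1}+t_{2j},\qquad (S+\xi)_L^2=4+\sum_i t_i ,\tag{3.3}
$$
where the $t_i$ are added as integers. Equation (3.2) is therefore sufficient for both statements.

Conversely, suppose that $q$ vanishes whenever $t_{2j-1}=t_{2j}=0$. Being a nonzero homomorphism, $q$ then equals $t_{2j-1}$, $t_{2j}$ or their sum. The vector $\mathbf 1+S$ has $q=0$ and all $t_i=1$, which excludes the first two possibilities. ∎

A basis that obeys (3.2) for $j=1,2,3$ is thus exophobic for every supersymmetric choice of phases.

## 4 Classification by real fermion pairings

Ref. [2] counts one thousand pairings of the twelve fermions $y^i,\omega^i$ compatible with the NAHE set. The rule singles out one of them, up to relabeling.

**Proposition.** *Suppose that a model containing the NAHE set obeys (3.2) for $j=1,2,3$, and that each sector $b_j$ gives an odd number of quark doublets. Then, up to exchanges $2j-1\leftrightarrow 2j$, the left-moving fermions are paired into the complex fermions*
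$$
\begin{array}{lll}
\rho_1=y^3y^5,&\rho_2=y^1\omega^5,&\rho_3=\omega^1\omega^3,\\
\tau_1=y^4y^6,&\tau_2=y^2\omega^6,&\tau_3=\omega^2\omega^4 .
\end{array}\tag{4.1}
$$

*Proof.* By (3.2), $t_3+t_4+t_5+t_6=0$ mod 2. Every vector of $\Xi$ therefore has an even number of periodic fermions among $y^{3,\dots,6}$. In the sector $b_1$, the product of zero modes $\Gamma=y^3_0y^4_0y^5_0y^6_0$ then commutes with all the projections.

Suppose that one of these four fermions, $y$, forms an Ising pair with a right-mover $\bar y$. The operator $y_0\bar y_0$ also commutes with all the projections, and it anticommutes with $\Gamma$. Both operators are invertible and preserve the helicity and the charges $Q_a$. All multiplicities in $b_1$ are then even, contrary to the assumption.

Hence $y^{3,\dots,6}$ are paired among themselves. Since $t_3+t_4=q$ is not identically zero, $y^3$ is not paired with $y^4$. The same argument applies to $b_2$ and $b_3$. After relabeling, the first two planes give $t_1=t_3=t_5$ and $t_2=t_4=t_6$, which fixes the pairing in the third. ∎

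Such a model has no Ising operators and its gauge group has rank 22. All the three generation examples of ref. [2] contain Ising operators.

## 5 Classification by exotics

### 5.1 A standard-like model with the MSSM spectrum

We adopt the pairing (4.1), and pair the right-movers in the same way into $\bar\rho_j,\bar\tau_j$. The NAHE set is extended by the following three vectors of $\Xi_0$.

| | $\bar\psi^{1,\dots,5}$ | $\bar\eta^{1,2,3}$ | $\bar\phi^{1,\dots,8}$ |
|---|---|---|---|
| $\alpha$ | 1 1 1 0 0 | 0 0 0 | 1 1 1 0 1 0 0 0 |
| $\beta$ | 0 0 0 0 0 | 0 1 1 | 1 1 0 0 0 0 0 0 |
| $\gamma$ | ½ ½ ½ ½ ½ | ½ ½ ½ | ½ ½ ½ ½ 1 1 0 0 |

| | $\rho_1\ \tau_1\ \bar\rho_1\ \bar\tau_1$ | $\rho_2\ \tau_2\ \bar\rho_2\ \bar\tau_2$ | $\rho_3\ \tau_3\ \bar\rho_3\ \bar\tau_3$ |
|---|---|---|---|
| $\alpha$ | 1 0 0 0 | 1 0 0 0 | 1 0 0 0 |
| $\beta$ | 0 0 1 1 | 0 0 1 0 | 0 0 1 0 |
| $\gamma$ | 0 0 1 0 | 0 0 0 1 | 0 0 0 1 |

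The left-moving part of $\alpha$ is $\{y^i,\omega^i\}_{i=1,3,5}$, so the supercurrent is preserved. The products are as follows, and they satisfy (2.1).

| | $\mathbf 1$ | $S$ | $b_j$ | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|---|
| $\alpha$ | −4 | 0 | −2 | −4 | −2 | −4 |
| $\beta$ | −8 | 0 | −2 | −2 | −8 | −3 |
| $\gamma$ | −11 | 0 | −4 | −4 | −3 | −8 |

We impose
$$
c\binom{b_i}{b_j}=-1\quad(i\ne j),\qquad
c\binom{\beta}{\mathbf 1}\prod_{j=1}^3c\binom{\beta}{b_j}=-1 .\tag{5.1}
$$
The other free phases are arbitrary. By (2.3), these conditions give $\pi_j(\zeta)=1$ and $\pi_\beta(\zeta)=-1$. We use the lower sign in (3.1).

**Theorem 1.** *The massless states of this model that are charged under $SU(3)\times SU(2)\times U(1)_Y$ are its gauge multiplets, three generations of quarks and leptons, and one pair of Higgs doublets.*

*Proof.* We first list the sectors that can contribute, and then apply the projections.

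**The sectors.** The group $\Xi_0$ is generated by $\alpha$, $\mathbf 1+S$ and $G=\langle\zeta,\beta,\gamma\rangle$, which has order 16. We have $q(\alpha)=1$, while $q$ vanishes on $G$ and on $\mathbf 1+S$. The rule (3.2) therefore holds in all three planes.

By (3.3), massless fermions can occur only in $S+G$ and $b_j+G$. The table gives $\xi_R^2$ for all these 64 sectors. In each entry the second number refers to $g+\zeta$.

| $g$ | $S+g$ | $b_1+g$ | $b_{2}+g$ and $b_3+g$ |
|---|---|---|---|
| $0$ | 0, 8 | 8, 16 | 8, 16 |
| $\beta$ | 8, 12 | 12, 16 | 12, 16 |
| $2\gamma$ | 12, 12 | 8, 8 | 8, 8 |
| $\beta+2\gamma$ | 12, 16 | 4, 8 | 8, 12 |
| $\pm\gamma$ | 8, 8 | 8, 8 | 8, 8 |
| $\beta\pm\gamma$ | 10, 10 | 10, 10 | 8, 8 |

Sectors with $\xi_R^2>8$ are massive. For $\xi_R^2=8$ the massless states have no oscillators. Unless the $\bar\psi^a$ are periodic, these states have $Q_1=\dots=Q_5$ and are neutral under the Standard Model. The only sectors with $\xi_R^2=8$ and periodic $\bar\psi^a$ are $b_1,b_2,b_3$.

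It remains to examine these three, the sector $\xi_0=b_1+\beta+2\gamma$, and the sector $S$. The superpartners of the last lie in the Neveu–Schwarz sector.

**The sectors $b_j$.** Let $s=\pm1$ be the vacuum sign of $\psi^\mu$, and let $n$ be the number of $|-\rangle$ vacua among $\bar\psi^{1,\dots,5}$. Both projections $b_k$ with $k\ne j$ give $s(-1)^n=1$.

Fix $s$ and a $\bar\psi$ vacuum that obeys this condition. The other zero modes are then determined one after another:

- $S$ fixes $\chi^{2j-1,2j}$, and $2\gamma$ fixes $\bar\eta^j$.
- $\gamma$, which is now a sign condition, fixes $\bar\rho_1$ for $j=1$ and $\bar\tau_j$ for $j=2,3$.
- $\beta$ fixes the other one of $\bar\rho_j,\bar\tau_j$.
- $\alpha$ fixes $\rho_j$, and $b_j$ fixes $\tau_j$.

The projection by $\mathbf 1$ follows from (2.6). Each $b_j$ thus gives exactly one complete $\mathbf{16}$ of $SO(10)$, and the three have the same chirality.

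**The sector $\xi_0$.** Its periodic fermions are
$$
\{\psi^\mu,\chi^{12},\rho_1,\tau_1\,|\,\bar\rho_2,\bar\rho_3,\bar\phi^{3,4}\}.
$$
A state with Standard Model charges needs one $\bar\psi^a$ or $\bar\psi^{a*}$ oscillator. The vector
$$
\nu=2\gamma+\zeta=\{\bar\psi^{1,\dots,5},\bar\eta^{1,2,3},\bar\phi^{5,\dots,8}\}
$$
is disjoint from $\xi_0$, so such a state has $e^{i\pi\nu\cdot F}=-1$.

We have $\nu\cdot b_1=\nu\cdot\gamma=-6$ and $\nu\cdot\beta=-2$. Equations (2.3), (2.5) and (5.1) give
$$
\pi_\nu(b_1)=\pi_1(2\gamma)\pi_1(\zeta)=1,\qquad
\pi_\nu(\beta)=-\pi_\beta(2\gamma)\pi_\beta(\zeta)=-1,\qquad
\pi_\nu(2\gamma)=1 .
$$
Hence $\pi_{\xi_0}(\nu)=-\pi_\nu(\xi_0)=+1$, and all these states are projected out.

**The Neveu–Schwarz sector.** Here $\pi_0(v)=\delta_v$, and $S$ selects the left-moving oscillators $\psi^\mu$ and $\chi^i$.

For a gauge boson containing one $\bar\psi$ oscillator, the $b_j$ projections force the second right-moving oscillator to be a $\bar\psi$ too. The vectors $\gamma$ and $\alpha$ then break $SO(10)$ to $SU(3)\times SU(2)\times U(1)^2$.

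For a scalar built on $\chi^{2j-1,2j}$, the second oscillator must be $\bar\rho_j$, $\bar\tau_j$ or $\bar\eta^j$, or a conjugate. The projection $2\gamma$ keeps only $\bar\eta^j$, and $\beta$ keeps only $j=1$, a Higgs reduction of the kind introduced in ref. [5]. Finally, $\gamma$ keeps $\bar\psi^a\bar\eta^{1*}$ and its conjugate, and $\alpha$ keeps $a=4,5$. This is one pair of doublets with $Y=\mp\frac12$. ∎

The remaining massless states are neutral under the Standard Model. They include three right-handed neutrinos and, in the sectors containing $\pm\gamma$, singlets with non-standard charge under the second $U(1)$ of $SO(10)$.

### 5.2 A flipped $SU(5)$ model

For flipped $SU(5)$ we keep the boundary conditions left-right symmetric, with the twelve Ising pairs $y^i\bar y^i$ and $\omega^i\bar\omega^i$. We impose (3.2) in two planes. In the third plane the hidden fermions make the exotic sectors massive.

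We use the variant of (2.7) with $y,\bar y$ throughout. The basis is $\{\mathbf 1,S,b_1,b_2,\beta_1,\beta_2,\gamma\}$, with the following vectors of $\Xi_0$. The entry $t_i$ now applies to all of $y^i,\omega^i,\bar y^i,\bar\omega^i$.

| | $t_1,\dots,t_6$ | $\bar\psi^{1,\dots,5},\ \bar\eta^{1,2,3}$ | $\bar\phi^{1,\dots,8}$ |
|---|---|---|---|
| $\beta_1$ | 0 0 1 1 0 0 | 0 | 0 0 0 0 1 1 1 1 |
| $\beta_2$ | 0 0 0 0 0 1 | 0 | 0 0 1 1 0 0 1 1 |
| $\gamma$ | 0 1 0 1 0 0 | ½ | 1 1 1 1 0 1 0 1 |
| $\beta_3$ | 1 1 0 0 1 0 | 0 | 1 1 0 0 0 0 1 1 |

The last row is not independent. With $x=2\gamma$,
$$
\beta_3=\mathbf 1+S+x+\beta_1+\beta_2,\qquad b_3=b_1+b_2+S+x .
$$
The products are
$$
\begin{gathered}
b_i\cdot b_j=-4,\quad \beta_i\cdot b_j=0,\quad \beta_i\cdot\beta_i=\beta_i\cdot\mathbf 1=-4,\quad \beta_1\cdot\beta_2=-2,\\
\gamma\cdot\mathbf 1=-10,\quad\gamma\cdot b_j=-3,\quad\gamma\cdot\beta_1=-2,\quad\gamma\cdot\beta_2=-3,\quad\gamma\cdot\gamma=-8 ,
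\end{gathered}
$$
so (2.1) holds. We impose
$$
c\binom{b_2}{\beta_1}=-1,\qquad c\binom{b_1}{\beta_2}=-c\binom{b_2}{\beta_2},\tag{5.2}
$$
and leave the other free phases arbitrary.

**Theorem 2.** *In this model $SU(5)\times U(1)$ is not enhanced, and no massless state is fractionally charged. The matter charged under $SU(5)\times U(1)$ fills four $\mathbf{16}$, one $\overline{\mathbf{16}}$ and six $\mathbf{10}$ of $SO(10)$.*

There are therefore three net generations. The pair $\mathbf{16}+\overline{\mathbf{16}}$ contains the heavy Higgs multiplets, and each $\mathbf{10}$ is a light Higgs pair $\mathbf 5+\bar{\mathbf 5}$.

*Proof.* **The exotic sectors.** The following relations hold mod 2 on the four rows of the table, and hence on $\Xi_0$:
$$
\begin{gathered}
q=t_1+t_2=t_3+t_4,\qquad \xi(\bar\phi^{1,2})=q+t_5,\qquad \xi(\bar\phi^{3,4})=q+t_6,\\
\xi(\bar\phi^5)+\xi(\bar\phi^6)=\xi(\bar\phi^7)+\xi(\bar\phi^8)=q .
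\end{gathered}
$$
The rule disposes of the untwisted sectors and of the first two planes. In the third plane a massless state needs $t_5=t_6=0$. If $q=1$, six of the $\bar\phi$ are then periodic. The four periodic real right-movers contribute 2 to $\xi_R^2$, and the eight entries $\pm\frac12$ contribute another 2. Thus $\xi_R^2=10$ and the sector is massive.

**The remaining sectors.** Every nonzero combination of the $\beta_i$ has some $t_i\neq0$ and at least four periodic $\bar\phi$. A sector with $q=0$ that contains such a combination is massive, or else has $\xi_R^2=8$ with antiperiodic $\bar\psi^a$. Charged massless fermions can therefore arise only from $S$, $S+x$, $b_j$ and $b_j+x$.

From (2.3) and (2.5),
$$
\begin{aligned}
\pi_{\xi+x}(\beta_i)&=(-1)^{\beta_i\cdot\gamma}\,\pi_\xi(\beta_i)\qquad(\xi=S,b_j),\\
\pi_3(\beta_i)&=(-1)^{\beta_i\cdot\gamma}\,\pi_1(\beta_i)\pi_2(\beta_i).
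\end{aligned}\tag{5.3}
$$
The conditions (5.2) thus say that $\pi_2(\beta_1)=\pi_3(\beta_2)=1$.

The vector $\beta_2$ is disjoint from $S+x$, and $\pi_{S+x}(\beta_2)=-1$. This removes all massless states of $S+x$, including the gauginos that would enhance the gauge group. The Neveu–Schwarz sector gives the $SU(5)\times U(1)$ gauge bosons. It also gives three pairs $\mathbf 5+\bar{\mathbf 5}$, from $\bar\psi^a\bar\eta^{j*}$ and their conjugates.

**The sectors $b_j$.** Let $\sigma_i=\pm1$ be the fermion parity of the Ramond vacuum of $y^i\bar y^i$. By (2.6), it suffices to impose $S,\beta_1,\beta_2,\beta_3,\gamma$ and one $b_k$ with $k\ne j$. As before, $S$ fixes the $\chi$ vacuum and $2\gamma$ fixes $\bar\eta^j$. The other projections contain the following Ising signs.

| sector | $\beta_1$ | $\beta_2$ | $\beta_3$ | $\gamma$ | $b_k$ |
|---|---|---|---|---|---|
| $b_1$ | $\sigma_3\sigma_4$ | $\sigma_6$ | $\sigma_5$ | $\sigma_4$ | $\sigma_5\sigma_6\ (k=2)$ |
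| $b_2$ | $1$ | $\sigma_6$ | $\sigma_1\sigma_2\sigma_5$ | $\sigma_2$ | $\sigma_5\sigma_6\ (k=1)$ |
| $b_3$ | $\sigma_3\sigma_4$ | $1$ | $\sigma_1\sigma_2$ | $\sigma_2\sigma_4$ | $\sigma_3\sigma_4\ (k=1)$ |

The projection $b_k$ also contains the chirality $s(-1)^n$. The two projections with entry $1$ are satisfied by (5.2).

In $b_1$, the first four columns fix all four signs. This leaves one spinor of $SO(10)$, with
$$
s(-1)^n=\pi_1(b_2+\beta_2+\beta_3).
$$

In $b_2$, the last four columns fix the four signs for either chirality. This leaves $\mathbf{16}+\overline{\mathbf{16}}$.

In $b_3$, the vectors $\beta_1,\beta_3,\gamma$ leave two solutions. This gives two spinors, both with $s(-1)^n=\pi_3(b_1+\beta_1)$. Since $\pi_1(b_1)=\pi_1(\mathbf 1)$,
$$
\pi_3(b_1)=\pi_1(b_3)=\pi_1(b_2+\beta_1+\beta_2+\beta_3).
$$
Also $\pi_3(\beta_1)=\pi_1(\beta_1)$ by (5.3). The spinors from $b_1$ and $b_3$ therefore have the same chirality.

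**The sectors $b_j+x$.** Charged states have one $\bar\psi^a$ or $\bar\psi^{a*}$ oscillator. The projections $2\gamma$ and $b_k$ fix the two periodic $\bar\eta$. The first four columns of the table apply unchanged.

By (5.3), $\pi_{b_2+x}(\beta_1)=1$ and $\pi_{b_3+x}(\beta_2)=-1$. For each oscillator and helicity there are thus one, two and zero solutions for $j=1,2,3$. This gives three more pairs $\mathbf 5+\bar{\mathbf 5}$. ∎

The choice $2\gamma=x$ was set aside in refs. [8, 9] because it restores $SO(10)$ for the vectors considered there. In our basis the odd product $\gamma\cdot\beta_2$ prevents this.

## 6 Classification by the role of the free phases

We now show that no choice of phases in refs. [8, 9] could have given such a model. Their bases are equivalent to
$$
\{S,e_1,\dots,e_6,b_1,b_2,z_1,z_2,\gamma\},\tag{6.1}
$$
with $e_i=\{y^i,\omega^i|\bar y^i,\bar\omega^i\}$, $z_1=\{\bar\phi^{1,\dots,4}\}$, $z_2=\{\bar\phi^{5,\dots,8}\}$ and $b_j$ as in section 5.2. The vector $\gamma$ equals $\frac12$ on $\bar\psi^{1,\dots,5},\bar\eta^{1,2,3}$, and its other nonzero entries are
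$$
\begin{aligned}
\text{case I [8]:}&\quad\gamma(\bar\phi^{1,\dots,4})=\tfrac12,\quad \gamma(\bar\phi^5)=1;\\
\text{case II [9]:}&\quad\gamma(\bar\phi^{1,\dots,8})=\tfrac12 .
\end{aligned}
$$
In this section $\mathbf{10}$ denotes the representation of $SU(5)$. The number of generations is the net number of $\mathbf{10}$.

**Theorem 3.** *In either case, every supersymmetric model with an odd number of generations has massless fractionally charged states.*

As in refs. [6, 8], we write the projections as linear equations over $Z_2$. We then use the symmetry of the phases to compare the three planes.

### 6.1 The content of a twisted sector

Let $V=\langle e_1,\dots,e_6\rangle$ and $V_j=\langle e_{2j-1},e_{2j}\rangle$. Let $H=\langle\gamma,z_1,z_2\rangle/\langle2\gamma\rangle$, with representatives $h=q\gamma+h_1z_1+h_2z_2$, where $q,h_1,h_2\in\{0,1\}$.

The $e_i$ have zero product with every vector. By (2.3) and (2.5), the formulas
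$$
\pi_p(p')=(-1)^{B(p,p')},\qquad \pi_p(h)=(-1)^{W_p(h)}\qquad(p,p'\in V)
$$
define a symmetric bilinear form $B$ and a linear map $W:V\to H^*$.

Consider $\xi=b_j+p+h$, where $p$ has no component in $V_j$. For the states of interest, which have no $\bar y$ or $\bar\omega$ oscillators, the projections by $V_j$ read
$$
B(e,p)+W_e(h)=r_j(e)\qquad(e\in V_j),\tag{6.2}
$$
with a fixed $r_j\in V_j^*$. The other $e_i$ fix the four Ising signs, while $S$ and $b_k$ fix the $\chi$ vacuum and the helicity. The projection $b_j$ follows from (2.6).

Only $z_1,z_2,\gamma$ remain. Their phases are those of $b_j+h$ multiplied by $(-1)^{W_p}$. The content of a sector obeying (6.2) therefore depends only on $j$ and on its *label*
$$
(h,W_p)\in \mathcal F=H\oplus H^* .
$$
We give $\mathcal F$ the symplectic form $\langle(h,w),(h',w')\rangle=w(h')+w'(h)$, and put $u=(0,q)$. Pairing a label with $u$ returns its value of $q$. Adding $u$ to a label reverses $\pi_\xi(\gamma)$ and leaves $\pi_\xi(z_{1,2})$ unchanged.

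**Generations.** Untwisted matter is vector-like, and a twisted $\mathbf{10}$ or $\overline{\mathbf{10}}$ can come only from $b_j+p$. It requires $\pi_\xi(z_1)=\pi_\xi(z_2)=1$ and one of the two possible values $\pi_\xi(\gamma)=\pm i$. In each plane there is thus exactly one label $\lambda_j$ that gives such a multiplet. It has $q=0$, and it gives exactly one multiplet per sector.

**Exotics.** For $q=1$ the projection $2\gamma$ follows from (2.6), so $\gamma$ imposes only a sign. There are three kinds of sector.

- In case I with $h_2=1$, we have $\xi_R^2=8$ and no oscillators. The vector $z_2$ fixes the chirality of $\bar\phi^{6,7,8}$, and a state requires $\pi_\xi(z_1)=1$.
- In case I with $h_2=0$, we have $\xi_R^2=6$ and one oscillator of frequency $\frac14$. The vector $z_2$ fixes $\bar\phi^5$. The phase $\pi_\xi(z_1)$ decides whether the oscillator belongs to $\bar\psi,\bar\eta$ or to $\bar\phi^{1,\dots,4}$.
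- In case II, again $\xi_R^2=6$. The values $(+,+)$, $(-,+)$ and $(+,-)$ of $\pi_\xi(z_{1,2})$ select an oscillator from $\bar\psi,\bar\eta$, from $\bar\phi^{1,\dots,4}$ and from $\bar\phi^{5,\dots,8}$, respectively.

Each state listed survives for one of the two values of $\pi_\xi(\gamma)$. The oscillators $\bar\psi^a$ and $\bar\eta^{k*}$, $k\neq j$, survive for opposite values. Call a label with $q=1$ *empty* if it gives no massless state. In each plane we have shown:

**(A)** For some $\lambda$ with $q=1$, neither $\lambda$ nor $\lambda+u$ is empty.

**(B)** If both $\lambda$ and $\lambda+u$ are empty, then $h_2=1$ and $\pi_\xi(z_1)=-1$ in case I, and $\pi_\xi(z_1)=\pi_\xi(z_2)=-1$ in case II.

Define $\kappa_i\in H^*$ by $(-1)^{\kappa_i(h)}=\pi_{z_i}(h_1z_1+h_2z_2)$. For the $z_i$ appearing in (B) we have $\xi\cdot z_i=\pm2$. By (2.3), $\pi_\xi(z_i)$ then equals $(-1)^{W_p(z_i)+\kappa_i(h)}$ times a sign that depends only on $i$ and $j$. The conditions in (B), together with $q=1$, therefore fix the pairings of $\lambda$ with the subspace
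$$
N=\begin{cases}{\rm span}\{u,\ (0,h_2),\ (z_1,\kappa_1)\}&\text{in case I},\\ {\rm span}\{u,\ (z_1,\kappa_1),\ (z_2,\kappa_2)\}&\text{in case II}.\end{cases}
$$
This subspace is three dimensional and isotropic, where in case II we use $\kappa_1(z_2)=\kappa_2(z_1)$. Hence $N^\perp=N$, and the labels in (B) lie in a single coset of $N$, which has 8 elements.

### 6.2 Comparison of the three planes

Put $D_j=V_j\oplus V_j^*$, with its standard symplectic form. In the 18 dimensional space $D_1\oplus D_2\oplus D_3\oplus\mathcal F$ consider
$$
L=\big\{\big(p,\ B(\cdot,p)+W_{(\cdot)}(h);\ h,\ W_p\big):\ p\in V,\ h\in H\big\}.
$$
It has dimension 9, and it is isotropic because $B$ is symmetric. Thus $L^\perp=L$.

The solutions of (6.2) are the elements of $L$ whose $D_j$ component is $(0,r_j)$. If there are any, they form a coset of $L\cap D_j^\perp$, which has dimension $5+\dim(L\cap D_j)$. Solutions certainly exist when $L\cap D_j=0$, since $L$ then projects onto $D_j$.

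Let $A_j\subset\mathcal F$ be the set of their labels. It is a coset of the projection $M_j$ of $L\cap D_j^\perp$ to $\mathcal F$. For $\{j,k,l\}=\{1,2,3\}$ put $K_j=L\cap(D_k\oplus D_l)$. Each label in $A_j$ occurs $|K_j|$ times, and
$$
\dim M_j=5+\dim(L\cap D_j)-\dim K_j .\tag{6.3}
$$
Since $(L\cap D_j^\perp)^\perp=L+D_j$, we also have
$$
E_j\equiv M_j^\perp=\{\lambda\in\mathcal F:\ d+\lambda\in L\text{ for some }d\in D_j\}.\tag{6.4}
$$
The number $n_j$ of $\mathbf{10}$ plus $\overline{\mathbf{10}}$ in plane $j$ is $|K_j|$ if $\lambda_j\in A_j$, and zero otherwise.

*Proof of Theorem 3.* Suppose that the model is exophobic and that $n_1+n_2+n_3$ is odd. We may assume that $n_1$ is odd. Then $K_1=0$ and $n_1=1$. In particular $L\cap D_2=L\cap D_3=0$, so $A_2$ and $A_3$ are nonempty.

**The first plane.** By (6.3), $A_1$ has at least 32 elements, and it contains $\lambda_1$. If $q$ were not zero on $A_1$, then $A_1$ would contain at least 16 labels with $q=1$, all empty.

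If $u\in M_1$, these labels come in pairs $\lambda,\lambda+u$, which contradicts the bound of 8 from (B). If $u\notin M_1$, they meet each of the 16 such pairs, which contradicts (A).

Hence $q=0$ on $A_1$, and
$$
M_1=u^\perp,\qquad E_1=\{0,u\},\qquad L\cap D_1=0 .
$$
The definition of $L$ shows that $u\notin L$. Since $L\cap\mathcal F\subset E_1$, it follows that $L\cap\mathcal F=0$. By (6.4), $d_1+u\in L$ for some nonzero $d_1\in D_1$.

**The other two planes.** The element $d_1+u$ shows that $u\in M_k$ for $k=2,3$. By (B), the labels in $A_k$ with $q=1$ lie in one coset of $N$. For each $k$ one of the following therefore holds:

1. $q=0$ on $A_k$, and so $u\in E_k$.
2. $M_k\cap u^\perp\subset N$. Then $N\subset E_k+\{0,u\}$, and so $\dim(E_k\cap N)\ge2$.

Moreover $E_2\cap E_3=0$. Indeed, if $d_2+\lambda$ and $d_3+\lambda$ lie in $L$, then $d_2+d_3\in K_1=0$, and so $\lambda\in L\cap\mathcal F=0$.

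The two planes thus cannot both be of the first type. They cannot both be of the second type either, since two planes through the origin in the three dimensional space $N$ share a line. We may take plane 2 to be of the first type and plane 3 of the second. Then $u\notin E_3$, and $P=E_3\cap N$ has dimension two.

**The count.** For $\lambda\in P$ let $d(\lambda)$ be the unique element of $D_3$ with $d(\lambda)+\lambda\in L$. The map $d$ is injective because $L\cap\mathcal F=0$. Its image is isotropic because $L$ and $P$ are. Hence $d(P)$ is its own orthogonal complement in $D_3$.

Let $k_1+k_3\in K_2$, with $k_i\in D_i$. Isotropy of $L$ makes $k_3$ orthogonal to $d(P)$, so $k_3=d(\lambda)$ for some $\lambda\in P$. Then $k_1+\lambda\in L$, which gives $\lambda\in E_1\cap P=0$. It follows that $k_3=0$ and $k_1\in L\cap D_1=0$.

Thus $K_2=0$. By (6.3), $A_2$ consists of all 32 labels with $q=0$, and so $n_2=1$.

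Finally, $u\in E_2$ gives $d_2+u\in L$ for some $d_2\in D_2$. The nonzero element $d_1+d_2$ lies in $K_3$, so $n_3$ is even. The sum $n_1+n_2+n_3$ is therefore even, which is a contradiction. ∎

## 7 Conclusion

Three generation exophobic free fermionic models exist with standard-like and flipped $SU(5)$ symmetry, as well as with Pati–Salam symmetry. In both of our examples the boundary conditions alone remove the massless fractional charges. In the standard-like model they also remove, together with the phases (5.1), every charged state beyond the MSSM. Theorem 3 shows that the negative outcome of the two symmetric flipped $SU(5)$ scans is an exact property of their basis vectors.

We have not analyzed the superpotentials or the flat directions. The standard-like model has an anomalous $U(1)$, so its Fayet–Iliopoulos term must still be cancelled by singlet vacuum expectation values. It also has no cubic up-type Yukawa coupling, because the $\bar\rho$ and $\bar\tau$ charges found in section 5.1 forbid $Q_ju^c_k\bar h$. Whether the exact MSSM spectrum can be combined with a cubic top quark coupling remains open, as does the existence of a three generation exophobic left-right symmetric model.
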